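\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\A{{\mathbb A}}
\renewcommand\P{{\mathbb P}}
\renewcommand\O{{\cal O}}
\renewcommand\a{{\cal A}}
\newcommand\B{{\cal B}}
\newcommand\E{{\cal E}}
\newcommand\F{{\cal F}}
\newcommand\h{{\hbar}}
\newcommand\g{{\gamma}}
\newcommand\eps{{\varepsilon}}
\newcommand\dv{{\rm div}\,}
\newcommand\gap{{\rm gap}}
\newcommand\qed{\,\,{$\blacksquare$}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{quess}{Questions}

\begin{document}

\title{Growth of quantized algebras\\ and anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine Poisson manifold has a semi-formal quantization if its bracket extends
in a suitable way to a compactification. We prove a converse which assumes no
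model of the deformed algebra, only that this algebra grows like the commutative
one. For a generically symplectic bracket in any dimension, the zeros of the
Liouville form must form an exceptional divisor on some projective model.
Thus the existence of an anticanonical divisor is a consequence of growth.
An analogous statement holds for the canonical quantization of a bracket of any
rank. It confirms, for large classes of polynomial brackets, the expectation
that terms of degree three and higher obstruct actual quantization.

The main tool is a maximum principle for Dieudonn\'e determinants over domains of
polynomial growth.
\end{abstract}

\section*{Introduction}

Every smooth affine Poisson variety has a formal quantization, but few of these
quantizations resemble algebraic varieties. Kontsevich \cite{k2} singled out
{\em semi-formal} deformations, and constructed them from compactifications on which
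the Poisson structure is regular and tangent to the boundary. He expected that
generic polynomial brackets of degree $\ge 3$ have no such quantization, because they
should have no such compactification.

A similar idea supports Artin's conjectural list of division algebras of
transcendence degree two (see \cite{ar}, \cite{sv}). A noncommutative deformation of a
smooth projective surface gives an anticanonical divisor, and few surfaces have one.
For the deformations of these surfaces see \cite{ra}.

In both arguments one starts with a deformation of a {\em projective model}.
If one deforms only an affine chart, or only the field of functions, there is no
evident reason for any projective model to deform along with it. The present paper
is concerned with this gap. We assume nothing except the rate of growth. In particular, we do not
assume that any ring is noetherian, or that any commutative Rees ring is finitely generated.

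In Section 1 we show that a divisorial valuation of the commutative field gives
a family of valuations of the deformed skew field. In Section 2 we use them to prove that leading terms of
Dieudonn\'e determinants have no unexpected poles. Section 3 is commutative: we attach
to the deformation a class of curves on all models at once. In Section 4
we compute the determinant of a large multiplication table. It is a product of two
Wronskians and a power of the Pfaffian of the bracket, and this gives the main
theorems. Section 5 contains applications to affine manifolds, and some questions.

\subsection*{Deformations of minimal growth}

Put $F=\C((\h))$. Let $K$ be a finitely generated field over $\C$ of transcendence degree
$n\ge 2$. Let $\widehat A$ be a flat, $\h$-adically separated $\C[[\h]]$-algebra such
that $\widehat A/\h\widehat A$ is a commutative domain with field of fractions $K$. Choose
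finitely many elements of $\widehat A$ whose reductions generate the field $K$. Denote by
$V_m\subset \widehat A[\h^{-1}]$ the $F$-span of words of length $\le m$ in these
elements.

\begin{dfn} The algebra $A=\bigcup V_m$ is a {\em deformation of $K$ of minimal
growth} if $\dim_F V_m=O(m^n)$.
\end{dfn}

Semi-formal deformations give examples. So does a flat family of finitely generated
algebras over a curve, completed at a smooth point, if the fiber at this point is a
commutative domain of dimension $n$ and the generic fiber has growth $O(m^n)$.

From now on $A$ has minimal growth. It is a domain of polynomial growth, so it has a
skew field of fractions $D$. The $\h$-adic valuation $w$ extends to $D$. We denote its
valuation ring by $\a$; the residue field is $K$. The {\em leading term} $\bar a\in
K^\times$ of $a\in D^\times$ is the residue of $\h^{-w(a)}a$. Leading terms of elements of
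$V_m$, together with $0$, form a subspace $R_m\subset K$, and
$$1\in R_1,\qquad R_lR_m\subset R_{l+m},\qquad \dim_\C R_m=\dim_F V_m .$$
In general $R_m$ is much larger than $R_1^m$, because of divisions by $\h$.

Suppose that $A$ is not commutative, and let $e\ge1$ be the largest integer with
$[\a,\a]\subset\h^e\a$. Then $\h^{-e}[\ ,\ ]$ induces a non-zero Poisson structure $\g$ on $K$.
We denote its rank by $2r$. The next definition says that terms of higher
order in $\h$ do not enlarge the symplectic leaves.

\begin{dfn} The deformation has {\em constant rank} if, whenever an operator $a\mapsto\sum
f_iag_i$ on $\a$ (with $f_i,g_i\in\a$) is divisible by $\h^k$, the quotient reduces modulo $\h$ to an
operator in the algebra generated by $K$ and by Hamiltonian vector fields.
\end{dfn}

These reductions are always differential operators (see 4.1). Hence {\em the condition
is empty when $2r=n$}. It also holds for the canonical quantization \cite{k1}, \cite{k2} of
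$\h\g$, for any $\g$. Indeed, by the Darboux theorem, this star product is equivalent to
a Moyal product in the formal neighborhood of a general point.

\subsection*{The results}

A {\em model} is a smooth projective variety with field of functions $K$. We identify a
divisor with its pullbacks to higher models. A model $X$ is {\em admissible} if the
linear system $R_1$ defines a morphism on $X$, and the union $Z$ of the poles of functions from $R_1$ has
simple normal crossings. We call $Z$ the {\em divisor at infinity}.

An effective divisor $E$ is called {\em exceptional} if $h^0(H+tE)$ is bounded as $t\to\infty$,
for every divisor $H$. In other words, $E$ has numerical dimension zero. A divisor contracted by a
birational morphism is exceptional, and on a surface the condition means that the intersection
matrix of $E$ is negative definite.

Let $X$ be admissible. Consider $\g^r$ as a rational section of $\wedge^{2r}T_X(-\log Z)$.
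Its coefficients in local frames, together with $1$, generate a fractional ideal. On a
higher model this ideal becomes $\O(\Pi_X)$ for an effective divisor $\Pi_X$, the {\em polar
divisor} of $\g^r$. It is zero if $\g$ is regular on $X$ and tangent to $Z$.

\begin{thm}\label{main} For a noncommutative deformation of minimal growth and of constant
rank, the divisor $\Pi_X$ is exceptional for every admissible model $X$.
\end{thm}

\begin{thm}\label{sympl} Let $A$ be any deformation of minimal growth whose Poisson structure
is generically symplectic, and let $\Omega=(\g^r)^{-1}$ be the Liouville form. There exists an admissible
model on which the positive part of $\dv\Omega+Z$ is exceptional.
\end{thm}

So, outside of an exceptional divisor, $\g^r$ is a regular anticanonical section, and it vanishes along
the divisor at infinity.

These results fall short of the full converse to the criterion of \cite{k2} in two respects.
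They control $\g^r$ rather than $\g$. This makes no difference in rank two, or for
logarithmic symplectic forms (see 5.1). Also, we do not prove that the exceptional
divisor can be contracted in the projective category.

\subsection*{Conventions}

For a non-zero finite-dimensional subspace $U\subset K$ we denote by $[U]$ the divisor, on a
sufficiently high model, such that $U\cdot\O=\O([U])$. It is nef, and $[UU']=[U]+[U']$.
By the theory of Okounkov bodies (\cite{kk}, \cite{lm}), there is a number $0<v<\infty$ such that
\begin{equation}\label{vol}
\dim R_m\sim \frac{v\,m^n}{n!},\qquad \lim_{k\to\infty}\frac{n!\,\dim R_d^k}{k^n}=[R_d]^n,\qquad
\lim_{d\to\infty}\frac{[R_d]^n}{d^n}=v .
\end{equation}
The letter $\nu$ denotes the order of vanishing along a prime divisor on some model, and
$\nu(N)$ is the multiplicity of a divisor $N$ along it. We put
$$c(\nu)=\sup_m\ \nu([R_m])/m .$$
Thus functions from $R_m$ have poles of order at most $m\,c(\nu)$ along $\nu$.

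\section{Valuations}

In this section $\nu$ is fixed. One would like to give the series $\sum\h^if_i$ the valuation
$\min(i+s\nu(f_i))$. This makes sense only if the poles of $f_i$ grow at most linearly in $i$.
We deduce such a bound from the growth of $A$.

\subsection{A finitely generated order}

\begin{lemma}\label{order} There is a finitely generated $\C[[\h]]$-subalgebra $\B\subset\a$ with
$\B[\h^{-1}]=A$, such that each element of $\a$ has the form $a^{-1}a'$ with $a,a'\in\B$ and $w(a)=0$.
\end{lemma}

{\it Proof:} Choose $d$ with $[R_d]^n>vd^n/2$. Let $\B_k$ be the span over $\C[[\h]]$ of products of $k$
elements of $V_d\cap\a$, and let $\B=\bigcup\B_k$. The module $\B_k$ is free of rank $\dim V_{kd}$. Let
$N_k$ be the kernel of the surjection $\B_k/\h\B_k\to R_d^k$.

Take $x\in\B_l\cap\h\a$. By (\ref{vol}) we have $\dim N_k<\dim R_d^{k-l}$ for large $k$.
Lift $R_d^{k-l}$ linearly to $\B_{k-l}$, and map it to $N_k$ by right multiplication by $x$. This map has a kernel.
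Thus $ax\in\h\B$ for some $a\in\B$ with $w(a)=0$.

By iteration, for each $x\in A\cap\a$ there is $a\in\B$ with $w(a)=0$ and $ax\in\B$. An element of $\a$ is a fraction
$x^{-1}x'$ with $x,x'\in A\cap\a$ and $w(x)=0$. We apply the last statement first to $x$, and then to $ax'$.\qed

\subsection{Moving the valuation}

\begin{prop}\label{annulus} For $s=1/C$, where $C$ is any sufficiently large integer, there is a
real valuation $w_s$ on $D$, equal to $w$ on $F$, such that
$$w_s(a)\le w(a)+s\,\nu(\bar a)\qquad\mbox{for all } 0\ne a\in A .$$
For each fixed $a\in D^\times$ the two sides are equal when $s$ is small enough.
\end{prop}

{\it Proof:} Choose $g_1,\dots,g_q\in\a$ with the following properties. The valuation ring $\O_\nu$ is a
localization of the algebra generated by their residues. The residue of $y:=g_1$ is a uniformizer.
Each generator of $\B$ has the form $y^{-k}g_i$.

By a {\em word} we mean a product of letters $\h$, $g_i$, $y^{-1}$ and $Q(g)^{-1}$, where $Q$ is any
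noncommutative polynomial over $\C$ such that the residue of $Q(g)$ is a unit of $\O_\nu$. Give weight $C$ to $\h$, weight
$\pm1$ to $y^{\pm1}$, and weight $0$ to the other letters. Let $\F^k$ be the closed $\C$-span of the words of
weight $\ge k$ in the $\h$-adic completion $\widehat\a$. We have $\F^k\F^l\subset\F^{k+l}$.

Let $\rho_1,\dots,\rho_t\in\h\a$ be the values at $g$ of generators of the ideal of all relations,
including commutativity, between the residues of the $g_i$. We claim that
\begin{equation}\label{rho}
\rho_i\in\h\F^{-c_0}
\end{equation}
for all large $C$, with $c_0$ independent of $C$.

By Lemma \ref{order} we have $\rho_i=\h a_i^{-1}a_i'$, where $w(a_i)=0$ and $a_i,a_i'$ are polynomials in
$g,y^{-1}$ over $\C[[\h]]$. Put $k_i=\nu(\bar a_i)$. There are polynomials $P_i,Q_i$ with unit residues such that
$$a_iQ_i(g)=y^{k_i}P_i(g)(1+\eps_i),\qquad \eps_i\in\h\F^{-c_1}+\sum\nolimits_j\F^{-c_1}\rho_j\F^{-c_1}.$$
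Here $c_1$ does not depend on $C$, and we may assume that $a_i'\in\F^{-c_1}$. Put $c_0=c_1+\max|k_i|$,
and let $C>c_0+2c_1+1$. Suppose that (\ref{rho}) holds modulo $\h^m$, which is true for $m=1$. Then
$\eps_i\in\F^0\cap\h\widehat\a$ modulo $\h^m$. The geometric series gives $a_i^{-1}\in\F^{-k_i}$ modulo $\h^m$.
Hence (\ref{rho}) holds modulo $\h^{m+1}$. This proves the claim.

By (\ref{rho}), the letters of a word of weight $\ge k$ can be permuted modulo
$\h\F^{k-c_0-1}\subset\F^{k+1}$. Modulo the same subspace, a linear combination of such words not
containing $\h$ equals $y^kP(g)Q(g)^{-1}$ for some $P$ and $Q$. If its residue in $K$ is zero, then $P$ is a
relation, so the combination lies in $\h\F^{k-c_0-1}$.

For each $f\in K^\times$ choose a lift $\sigma(f)=y^{\nu(f)}P(g)Q(g)^{-1}$, and put $\sigma(0)=0$.
Each $a\in\widehat\a$ has a unique expansion $\sum\h^i\sigma(f_i)$. The previous paragraph shows
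that $a\in\F^k$ implies $\nu(f_0)\ge k$ and $a-\sigma(f_0)\in\h\F^{k-C}$. By induction,
$$a\in\F^k\iff \nu(f_i)+Ci\ge k\ \mbox{ for all } i .$$
It also shows that the associated graded ring of $\F$ is $({\rm gr}_\nu K)[\h]$, which is a domain.
Therefore $w_s(a)=\min(i+s\nu(f_i))$ is a valuation on the ring $\bigcup\F^k$, which contains $\B$.
It extends to $A$ and to $D$. The remaining assertions are clear, because the expansion of $a$ does not depend on
$C$.\qed

\subsection{Comparison of two valuations}

Put $\delta_s=w-w_s$. This is a homomorphism from $D^\times$ to real numbers, trivial on $F^\times$. Put
$$\varphi_s=\sup\{\delta_s(a)/m\ |\ m\ge1,\ 0\ne a\in V_m\}.$$
Let $T_m\subset V_m$ be the $F$-span of lifts of a basis of $R_1^m$. Non-zero elements of $R_1^m$ vanish to order
$O(m)$ along $\nu$. Hence there are positive constants $C_1,C_2$, independent of $s$, such that
\begin{equation}\label{T}
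\dim T_m\ge C_1m^n,\qquad \delta_s\ge -sC_2m\ \mbox{ on }\ T_m\setminus\{0\}.
\end{equation}

\begin{lemma}\label{slope} Suppose that $c=c(\nu)$ is finite, and let $\eta>0$. Then $\varphi_s\le s(c+\eta)$ for
all small $s$.
\end{lemma}

{\it Proof:} Choose $0<\kappa<1$ with $(1-\kappa)(c+\eta)-C_2\kappa>c$, and then choose $d$ with
$v-[R_d]^n/d^n<n!\,C_1\kappa^n$. Let $u_i$ be a basis of $V_d\cap\a$ over $\C[[\h]]$. For small $s$ we have
$\delta_s(u_i)=-s\nu(\bar u_i)\le scd$ for all $i$.

For $m=kd$, choose products of $k$ elements $u_i$ whose residues form a basis of $R_d^k$. On their $F$-span
$\Sigma\subset V_m$ we have $\delta_s\le scm$. Suppose that $\delta_s(a)>s(c+\eta)l$ for some $a\in V_l$. By
(\ref{T}), for large $m$ we have $\delta_s>scm$ on the non-zero elements of
$$a^{\lfloor(1-\kappa)m/l\rfloor}\,T_{\lfloor\kappa m\rfloor}\subset V_m .$$
The dimension of this subspace exceeds the codimension of $\Sigma$, a contradiction.\qed

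\section{Determinants}

\subsection{Regularity}

An invertible matrix $M$ over $D$ has a Dieudonn\'e determinant in the abelianization of $D^\times$. We can apply
to it any homomorphism from $D^\times$ to an abelian group. In particular, we get
the leading term $\overline{\det}\,M\in K^\times$. When $M$ is degenerate modulo $\h$, this function
depends on many terms of the star product.

\begin{thm}\label{det} Let $M\in GL_N(D)$ have entries $M_{ik}\in V_{a_i+b_k}$, where $a_i,b_k\ge0$. Put
$d=\sum a_i+\sum b_k$. Then for every $\nu$ with $c(\nu)<\infty$
$$\nu(\overline{\det}\,M)\ge -d\,c(\nu).$$
\end{thm}

For commutative $A$ this is trivial, because $\det M\in V_d$. In general the determinant is only a fraction.
The theorem is an analog of the result of Sato and Kashiwara \cite{sk} that the determinant of a matrix of
differential operators is holomorphic. In our situation one cannot microlocalize along $\nu$, since the
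bracket may have a pole there. Instead we prove a maximum principle.

\begin{prop}\label{max} If $\varphi_s$ is finite, then $\delta_s(\det M)\le d\,\varphi_s$.
\end{prop}

Theorem \ref{det} follows at once. For small $s$ the left side equals $-s\nu(\overline{\det}\,M)$ by
Proposition \ref{annulus}, and Lemma \ref{slope} bounds the right side.

The proof of the proposition computes a determinant as an asymptotic distortion of volume, as in the Szeg\H{o}
limit theorem. Relative volumes of norms on graded linear series are a familiar tool in commutative geometry,
see e.g.\ \cite{bc}.

\subsection{Proof of the maximum principle}

We fix $s$, write $\delta,\varphi$ for $\delta_s,\varphi_s$, and fix $\lambda<\varphi$.

{\it Step 1:} Two non-archimedean norms on a finite-dimensional space over $F$ have a common orthogonal basis
\cite{gi}. Take such a basis $(f_j)$ of $V_m$ for $w$ and $w_s$, and put
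$$\theta_m=\#\{j\ |\ \delta(f_j)>\lambda m\},\qquad G_m=\sum\nolimits_j\max(\delta(f_j)-\lambda m,\,0).$$
Clearly
\begin{equation}\label{G}
G_m\le(\varphi-\lambda)\,m\,\theta_m .
\end{equation}
On the span of the $f_j$ which are not counted by $\theta_m$ we have $\delta\le\lambda m$. So $\theta_m$ bounds the
dimension of any subspace of $V_m$ on which $\delta>\lambda m$. Choose $a\in V_l$ with $\delta(a)>\lambda l$. For small
$\kappa>0$ and large $m$, the space $a^{\lfloor(1-\kappa)m/l\rfloor}T_{\lfloor\kappa m\rfloor}$ is such a subspace. Hence $\theta_m/m^n$
lies between two positive constants for large $m$.

{\it Step 2:} For real numbers $t_1,\dots,t_N$ consider the following norms on row vectors $x\in D^N$, written additively:
$$w(x)=\min\nolimits_i w(x_i),\qquad \chi_t(x)=\min\nolimits_i\min(w(x_i),\,w_s(x_i)+t_i).$$
For a finite-dimensional $F$-subspace $\Sigma\subset D^N$, let $\gap_t(\Sigma)$ be the difference $w-\chi_t$ of the induced norms
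on the top exterior power of $\Sigma$. Since $\chi_t\le w$, this number increases with $\Sigma$.

We take
$$t_i=\lambda(m-a_i),\qquad t'_k=\lambda(m+b_k),\qquad \Sigma_m=\bigoplus\nolimits_i V_{m-a_i}.$$
Then $\Sigma_mM\subset\bigoplus_k V_{m+b_k}$, and so
\begin{equation}\label{upper}
\gap_{t'}(\Sigma_mM)-\gap_t(\Sigma_m)\le\sum\nolimits_kG_{m+b_k}-\sum\nolimits_iG_{m-a_i}.
\end{equation}

{\it Step 3:} Call a sequence of subspaces $\Sigma'_m\subset D^N$ {\em standard} if $\Sigma'_m\cap V_m^N$ has codimension
$o(m^n)$ both in $\Sigma'_m$ and in $V_m^N$. If $x=a^{-1}b\ne0$ with $a,b\in V_l$, then right multiplication by $x$
takes $V_{m-l}a\subset V_m$ onto $V_{m-l}b\subset V_m$. By (\ref{vol}), it follows that a fixed matrix $L\in GL_N(D)$ takes
standard sequences to standard ones.

The matrix $L$ changes each of our norms by an amount which is bounded independently of $m$. Therefore
$\gap_t(\Sigma L)-\gap_t(\Sigma)$ changes by $O(k)$ when we replace $\Sigma$ by a subspace of codimension $k$.
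Up to $o(m^n)$, this difference is the same for all standard sequences. If $L$ is unipotent, then
$\sum_{k<N}V_m^NL^k$ is a standard sequence preserved by $L$. So in this case the difference is $o(m^n)$.
The same is true with $t'$ in place of $t$.

{\it Step 4:} By the Bruhat decomposition, $M=L\Delta L'$ with $L,L'$ unipotent and $\Delta$ monomial. Let $d_i$ be the
non-zero entry in row $i$ of $\Delta$, and let $k(i)$ be its column. Put
$$x_i=\delta(d_i)-\lambda(a_i+b_{k(i)}),\qquad\mbox{so that}\qquad \sum x_i=\delta(\det M)-\lambda d .$$
The differences $t'_k-t_i$ do not depend on $m$. By Step 3, replacing $M$ by $\Delta$ changes the left side of
(\ref{upper}) by $o(m^n)$. Multiplication by $d_i$ takes a common orthogonal basis of $V_{m-a_i}$ to a common orthogonal
basis of its image, and adds $\delta(d_i)$ to all values of $\delta$. So the $i$-th summand contributes at least
$\theta_{m-a_i}x_i$, whatever the sign of $x_i$. We obtain
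$$\sum\nolimits_i\theta_{m-a_i}x_i\le\sum\nolimits_kG_{m+b_k}-\sum\nolimits_iG_{m-a_i}+o(m^n).$$

{\it Step 5:} Multiply by $\exp(-m/\tau)$, sum over $m$, and let $\tau\to\infty$. The function
$\Theta(\tau)=\sum\exp(-m/\tau)\theta_m$ has exact order $\tau^{n+1}$ by Step 1. Using (\ref{G}) and the inequality
$x\exp(-x)\le\exp(-x/2)$, we get
\begin{align*}
(\delta(\det M)-\lambda d)\,\Theta(\tau)&\le\frac d\tau\sum\exp(-m/\tau)\,G_m+o(\tau^{n+1})\\
&\le d\,(\varphi-\lambda)\,\Theta(2\tau)+o(\tau^{n+1}).
\end{align*}
There are arbitrarily large $\tau$ with $\Theta(2\tau)\le2^{n+2}\Theta(\tau)$. Hence
$$\delta(\det M)\le\lambda d+2^{n+2}d\,(\varphi-\lambda).$$
It remains to let $\lambda$ tend to $\varphi$.\qed

\section{The limit class of curves}

\subsection{Degrees of divisors}

The $\Q$-divisors $L_m=[R_m]/m$ are nef and effective, and they increase when $m$ is replaced by a multiple.
In particular $L_m^n\le v$. For a divisor $N$ on any model we put
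$$\alpha(N)=\lim_{k\to\infty}N\cdot L_{k!}^{n-1}.$$
This is a positive intersection product in the spirit of \cite{bfj}. For nef $N$ the sequence is increasing,
and it is bounded because $L_1$ is big. So the limit exists for all $N$. The functional $\alpha$ is non-negative on effective divisors, and
$\alpha(L_m)\to v$. For nef $N$, the Khovanskii--Teissier inequality gives
\begin{equation}\label{KT}
\alpha(N)\ge(N^n)^{1/n}\,v^{1-1/n}.
\end{equation}

\begin{lemma}\label{alpha} {\rm (a)} If $t>0$ and $\nu(N)\le t\,c(\nu)$ for all $\nu$, then $\alpha(N)\le tv$.

{\rm (b)} An effective divisor $E$ with $\alpha(E)=0$ is exceptional.
\end{lemma}

{\it Proof:} (a) Take a model on which both $N$ and $L_m$ are defined. For large $k$ the direct image of $tL_{k!}$ on this model
dominates $N$, up to arbitrarily small errors along the finitely many components of $N$. Hence
$N\cdot L_m^{n-1}\le t\sup_k L_{k!}\cdot L_m^{n-1}\le tv$.

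(b) If $U=H^0(H+tE)$ is not zero, then $[U]\cdot L_1^{n-1}\le\alpha([U])\le\alpha(H)$. So $U$ defines a linear system
of bounded degree on the birational image of the map given by $R_1$. Effective divisors of bounded degree form a bounded
family, hence $\dim U$ is bounded.\qed

\subsection{Making room for jets}

The spaces $R_m$ may have large base loci. The next lemma says that they nevertheless contain multiples of any very ample
system, and that the loss of degree is small compared with the multiple.

\begin{lemma}\label{room} Let $H$ be a very ample divisor on a model, $S=H^0(H)\subset K$, and $\eps>0$. There are integers
$k,l'\ge1$ and a non-zero subspace $B\subset K$ such that
$$B\cdot S^k\subset R_{l'},\qquad l'v-\alpha([B]+kH)\le\eps k .$$
\end{lemma}

{\it Proof:} Let $\eta>0$ be small and rational. First we find, on a higher model, an ample $\Q$-divisor $N$ such that $N^n>v-\eta^2$ and
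$H^0(l'N)\subset R_{l'}$ for all sufficiently divisible $l'$. Take $q$ large, and subtract a small effective divisor from $L_q$ to
get an ample divisor $N_0$. The section ring of $[R_q]$ is finite and birational over $\bigoplus R_q^m$. Hence there is
$0\ne u\in R_q^{m_0}$ with $u\,H^0(m[R_q])\subset R_q^{m+m_0}$ for all $m$. For large divisible $m$ the section ring of $mqN_0$ is generated
in degree one, and we take
$$N=\frac{mqN_0-\dv u}{(m+m_0)q}.$$

Notice that $N^{n-1}\cdot H\le\alpha(H)$. By Siu's inequality, the volume of $N-\eta H$ is at least $N^n-n\eta N^{n-1}\cdot H$. By
Fujita's theorem, for large divisible $l'$ the space $B=H^0(l'(N-\eta H))$ satisfies
$$([B]/l')^n\ge v-n\eta\,\alpha(H)-2\eta^2$$
(for both results see \cite{la}, 2.2.15 and Section 11.4). Now (\ref{KT}) gives
$\alpha([B])/l'\ge v-\eta\alpha(H)-O(\eta^2)$, where the constant depends only on $n$, $v$ and $\alpha(H)$. Put $k=\eta l'$.\qed

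\section{Wronskians}

In this section $A$ is noncommutative and has constant rank. For $j\ge1$ let $J=(K\otimes_\C K)/I^{j+1}$ be the algebra of
$j$-jets, where $I$ is the kernel of the multiplication. It is a $K$-algebra through the first factor. The jet of $f\in K$ is
$\hat f=1\otimes f$. Put
$$W=\Omega^1_K/\ker\g,\qquad N=\binom{j+2r}{2r}.$$
Choose $x_1,\dots,x_{2r}\in\a^\times$ such that the forms $d\bar x_i$ give a basis of $W$. Let ${\rm Pf}$ be the Pfaffian of the matrix
$(\{\bar x_i,\bar x_k\})$.

Let $\cal Q$ be a quotient algebra of $J$ whose associated graded algebra, for the $I$-adic filtration, is the quotient
${\rm Sym}^{\le j}W$ of ${\rm Sym}^{\le j}\Omega^1_K$. Monomials of degree $\le j$ in the elements $1\otimes\bar x_i-\bar x_i\otimes1$ form a basis of
$\cal Q$. For $f_1,\dots,f_N\in K$ we denote by ${\rm Wr}_{\cal Q}(f)$ the determinant of their jets in this basis.

\subsection{The multiplication table}

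\begin{prop}\label{table} There are two quotients ${\cal Q},{\cal Q}'$ as above with the following property. Let
$f_1,\dots,f_N$ and $g_1,\dots,g_N$ be units of $\a$ such that ${\rm Wr}_{\cal Q}(\bar g)$ and ${\rm Wr}_{{\cal Q}'}(\bar f)$ are non-zero.
Then the matrix $M_{ik}=f_kg_i$ is invertible over $D$, and up to a non-zero constant
$$\overline{\det}\,M={\rm Pf}^{\,2Nj/(2r+1)}\ {\rm Wr}_{\cal Q}(\bar g)\ {\rm Wr}_{{\cal Q}'}(\bar f).$$
\end{prop}

{\it Proof:} The algebra $\E=\a\otimes_{\C[[\h]]}\a^{op}$ acts on $\a$. Let $\E_m$ be the ideal of elements whose action is divisible by $\h^m$.
An element $\phi\in\E_m$ induces an operator $\h^{-m}\phi$ on $K$. The commutator of $\phi$ with a left multiplication lies in
$\E_m\cap\h^e\E$. By induction on $m$, the induced operator is a differential operator of order $\le m/e$.

The element $\xi_i=1\otimes x_i-x_i\otimes1\in\E_e$ induces the Hamiltonian field $h_i=\{\,\cdot\,,\bar x_i\}$. Ordered monomials
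$h^\beta$ form a basis over $K$ of the algebra of operators along the leaves. By the assumption of constant rank, each element of $\E_m$ is congruent
modulo $\E_{m+1}$ to a left $\a$-linear combination of the $\h^{m-e|\beta|}\xi^\beta$ with $e|\beta|\le m$. Hence each $\phi\in\E$ has an expansion
$$\phi\equiv\sum_{|\beta|\le j}c_\beta\,\xi^\beta\pmod{\E_{ej+1}},\qquad c_\beta\in\a .$$
Since the $h^\beta$ are independent, $\phi\in\E_m$ with $m\le ej+1$ implies $w(c_\beta)\ge m-e|\beta|$. In particular the residues of
the $c_\beta$ are unique.

Let $\cal Q$ be the quotient of $K\otimes K=\E/\h\E$ by the image of $\E_{ej+1}$. It has the basis $\xi^\beta$, $|\beta|\le j$.
Elements of $I$ lift to $\E_e$, so $\cal Q$ is a quotient of $J$. Covectors from $\ker\g\subset I/I^2$ lift to $\E_{e+1}$, so the
associated graded algebra of $\cal Q$ is ${\rm Sym}^{\le j}W$. For ${\cal Q}'$ we take the algebra of $j$-jets along the leaves.

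Expand $1\otimes g_i$ and apply it to $f_k$. We get
$$M\equiv P\cdot{\rm diag}(\h^{e|\beta|})\cdot P'\pmod{\h^{ej+1}},$$
where $P_{i\beta}=c_\beta(1\otimes g_i)$ and $P'_{\beta k}=\h^{-e|\beta|}\xi^\beta(f_k)$. The residue of $P$ has determinant ${\rm Wr}_{\cal Q}(\bar g)$.
The residue of $P'$ is $(h^\beta\bar f_k)$. The pairing of the $h^\beta$ with the monomial basis of ${\cal Q}'$ is block triangular, and up
to constants its blocks are the symmetric powers of the matrix $(\{\bar x_i,\bar x_k\})$. Since
\begin{equation}\label{avg}
\frac1{2r}\sum_{|\beta|\le j}|\beta|=\frac{Nj}{2r+1},
\end{equation}
the residue of $P'$ has determinant ${\rm Pf}^{\,2Nj/(2r+1)}\,{\rm Wr}_{{\cal Q}'}(\bar f)$ up to a constant. Thus $P$ and $P'$ are invertible over $\a$, and
the error term can be absorbed in $P'$ without changing its residue. On $GL_N(\a)$ the function $\overline{\det}$ is the determinant of the residue.\qed

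\subsection{Proof of Theorem \ref{main}}

We prove the following statement, which implies the theorem by Lemma \ref{alpha}(b).

\begin{prop}\label{zero} For every admissible model $X$ we have $\alpha(\Pi_X)=0$.
\end{prop}

{\it Proof:} Logarithmic forms pull back to logarithmic forms, so $\Pi_X$ can only increase when $X$ is replaced by a higher admissible
model. Fix $\eps>0$.

{\it Step 1: choice of the model.} Choose $l$ with $v-\alpha(L_l)\le\eps$. We may assume that $[R_l]$ is a divisor on $X$, and that
its support $Y=\sum Y_i$ has simple normal crossings. Since $R_1^l\subset R_l$, each component of $Z$ is a component of $Y$, and has
multiplicity at least $l$ in $[R_l]$.

Let $\Gamma$ be the effective divisor, on a higher model $X'$, defined by the ideal $\sum_i\O_X(-Y+Y_i)$. Thus
$\nu(\Gamma)=\nu(Y)-\max_i\nu(Y_i)$. The reduced preimage $Y'\subset X'$ of $Y$ satisfies $Y'\le Y-\Gamma$. We choose $X$ so that
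$\alpha(Y)$ is within $\eps$ of the infimum of the numbers $\alpha(Y')$ over all higher models of the same kind. Then $\alpha(\Gamma)\le\eps$.

Take a very ample divisor $H$ on $X$, and $S,B,k,l'$ from Lemma \ref{room}. Put $\rho=\lceil j/k\rceil$ and
$$U_a=R_l^a\,B^\rho S^{k\rho}\subset R_{m_a},\qquad m_a=al+\rho l',\qquad 0\le a\le\lceil j/l\rceil .$$

{\it Step 2: logarithmic jets.} Fix $\nu$ with $c(\nu)<\infty$, and a closed point $x\in X$ which is general in the center of $\nu$. Take coordinates
$y_1,\dots,y_n$ at $x$ such that the components of $Y$ through $x$ are $Y_i=\{y_i=0\}$, $i\le p$, and $\nu(Y_1)$ is the largest of the $\nu(Y_i)$.
Put $\tau_i=\hat y_i/y_i-1$. Let $J_x\subset J$ be the algebra of regular jets at $x$; it is generated over $\O_{X,x}$ by the
$y_i\tau_i$. Let $J_x^{\log}$ be obtained by adjoining those $\tau_i$ for which $Y_i\subset Z$.

Choose local generators $u\in R_l$ and $\sigma\in S$ at $x$ of $\O([R_l])$ and $\O(H)$, and an element $b\in B$ with minimal $\nu(b)$. Put
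$t_a=u^ab^\rho\sigma^{k\rho}$. We claim that
\begin{equation}\label{log}
\sum\nolimits_a(\hat u/u)^aJ_x\supset z\,J_x^{\log}\quad\mbox{for some } z\in K^\times \mbox{ with }\ \nu(z)\le j\,\nu(\Gamma)+O(1),
\end{equation}
where $O(1)$ does not depend on $j$. If $p=0$ or $Y_1\not\subset Z$, one takes $z=(y_2\cdots y_p)^j$, and uses only $a=0$.

Otherwise let $\mu\ge l$ be the order of the pole of $u$ along $Y_1$, and let $J'=J_x[\tau_2,\dots,\tau_p]$. Then $\hat u/u$ is the product of
$(1+\tau_1)^{-\mu}$ and a unit of $J'$. Among the powers $(1+\tau_1)^{i-\mu a}$ with $0\le i<\mu$ there are $j+1$ consecutive ones, and these span
$\C[\tau_1]/(\tau_1^{j+1})$. Therefore
$$\sum\nolimits_{a}\sum\nolimits_{i<\mu}(\hat u/u)^a\,\tau_1^i\,J'=J'[\tau_1]\supset J^{\log}_x .$$
Now (\ref{log}) holds with $z=y_1^\mu(y_2\cdots y_p)^j$.

The system $S^{k\rho}$ separates $j$-jets at $x$. So the $\O_\nu$-module generated by all $\hat f/t_a$, $f\in U_a$, contains $z\zeta J^{\log}_x$, where
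$\zeta=(\hat b/b)^\rho(\hat\sigma/\sigma)^{k\rho}$. Multiplication by $\zeta$ is unipotent on any quotient algebra of $J$, and does not affect determinants.

{\it Step 3: the inequality.} Logarithmic forms at $x$ span an $\O_\nu$-lattice in $W$. Let $\omega\,d\bar x_1\wedge\dots\wedge d\bar x_{2r}$,
$\omega\in K^\times$, generate its determinant. By the definition of the polar divisor,
$$\nu(\Pi_X)=\max(0,-\nu(\omega\,{\rm Pf})).$$
The graded pieces of the image of $\O_\nu J_x^{\log}$ in $\cal Q$ contain the symmetric powers of this lattice. Any generating set of a lattice over
$\O_\nu$ contains a basis. By Step 2 and (\ref{avg}), we can choose $\bar g_i\in U_{a_i}$ such that
$$\nu({\rm Wr}_{\cal Q}(\bar g))\le\sum\nolimits_i\nu(t_{a_i})+N\nu(z)+\frac{Nj}{2r+1}\,\nu(\omega).$$
Choose $\bar f_i\in U_{a'_i}$ in the same way for ${\cal Q}'$. Lift these functions to units of $\a$ lying in $V_{m_{a_i}}$ and
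$V_{m_{a'_i}}$. Proposition \ref{table} and Theorem \ref{det} give, after division by $2N$,
$$-\frac{j}{2r+1}\,\nu(\omega\,{\rm Pf})\le\max\nolimits_a\bigl(m_ac(\nu)+\nu(t_a)\bigr)+\nu(z).$$
Here
$$m_ac(\nu)+\nu(t_a)=al\bigl(c(\nu)-\nu(L_l)\bigr)+\rho\bigl(l'c(\nu)-\nu([B]+kH)\bigr),$$
and both brackets on the right are non-negative. Divide by $j$ and let $j\to\infty$:
$$\frac{\nu(\Pi_X)}{2r+1}\le\bigl(c(\nu)-\nu(L_l)\bigr)+\frac{l'c(\nu)-\nu([B]+kH)}k+\nu(\Gamma).$$
This is trivially true also if $c(\nu)=\infty$. By Lemma \ref{alpha}(a),
$$\frac{\alpha(\Pi_X)}{2r+1}\le\bigl(v-\alpha(L_l)\bigr)+\frac{l'v-\alpha([B]+kH)}k+\alpha(\Gamma)\le3\eps .$$
Since $\eps$ is arbitrary, the proposition follows.\qed

\subsection{Proof of Theorem \ref{sympl}}

Now $2r=n$, and $\Pi_X$ is the maximum of $\dv\Omega+Z$ and $0$, taken on a higher model. Some care is needed, because blow ups create new zeros of $\Omega$.

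Take an admissible model $X$ with a simple normal crossing divisor $Y$ containing $Z$ and the support of $\dv\Omega$. Under blow ups of strata, with
$Y$ replaced by its reduced preimage, the divisor $\dv\Omega+Y$ is replaced by its pullback. After finitely many such blow ups its positive and negative
parts are disjoint. Let $E$ be the positive part of $\dv\Omega+Z$ on this model. We shall show that $\alpha(E)=0$.

Let $a(\nu)$ be one plus the order of the form $\Omega$ along $\nu$. Then $a(\nu)\ge\nu(\dv\Omega+Y)$. It follows that
$a(\nu)\ge\nu(E)$ if the center of $\nu$ meets $E$, and that $a(\nu)\ge\nu(E)+1$ if the center lies in $E$ but not in $Z$.

On a higher admissible model $X'$, let $P'$ be the reduced divisor of poles of $\Omega$. By the above, no component of $P'$ lies over $E$, and near the preimage of
$E$ we have ${\rm div}_{X'}\Omega+Z'\ge E-P'$. Thus
$$E\le\Pi_{X'}+\min(E,P'),$$
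where the minimum is taken valuation by valuation, and is a divisor on a still higher admissible model $X''$. Each pole of $\Omega$ on $X''$ lies over $P'$
and not over $E$. Hence $P''\le P'-\min(E,P')$. By Proposition \ref{zero},
$$\alpha(E)\le\alpha(P')-\alpha(P'').$$
The right side is arbitrarily small if $\alpha(P')$ is close to its infimum over all $X'$. So $E$ is exceptional by Lemma \ref{alpha}(b).\qed

\section{Affine manifolds}

Let $X_0$ be a smooth affine variety of dimension $n$. We say that a formal deformation of $\O(X_0)$ has {\em minimal growth} if some lifts of some generators of
$\O(X_0)$ generate an algebra of minimal growth. In this case an admissible model $X$ gives a proper birational morphism $X\setminus Z\to X_0$.

\subsection{Recovering the filtration}

In \cite{k2} a quantizable compactification is encoded by a filtration of $\O(X_0)$ by finite-dimensional spaces, compatible with the product and with the bracket.
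We can now go in the opposite direction.

\begin{cor}\label{affine} Suppose that a generically symplectic Poisson structure $\g$ on $X_0$ has a quantization of minimal growth. Then there are
valuations $\nu_1,\dots,\nu_t$ at infinity, along which the Liouville form has poles, such that the spaces
$$\O(X_0)_{\le m}=\{f\in\O(X_0)\ |\ \nu_i(f)\ge-m\ \mbox{ for all } i\}$$
are finite-dimensional. Moreover:

{\rm (a)} the open symplectic leaf has logarithmic Kodaira dimension $\le0$;

{\rm (b)} if $n=2$, or if the symplectic form on the open leaf has logarithmic poles on a normal crossing compactification, then
$$\{\O(X_0)_{\le l},\O(X_0)_{\le m}\}\subset\O(X_0)_{\le l+m}.$$
\end{cor}

{\it Proof:} Take the model and the exceptional divisor $E$ from Theorem \ref{sympl}. Let $P_1,\dots,P_t$ be the components of $Z$ along which $\Omega$
has a pole, and let $\nu_i$ be their valuations. All other components of $Z$ lie in $E$. So $\O(X_0)_{\le m}$ is contained in the increasing union of the spaces
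$H^0(m\sum P_i+kE)$, whose dimensions are bounded. In particular the domain $\O(X_0)_{\le0}$ equals $\C$.

(a) Let $f\Omega^{\otimes k}$ be a logarithmic pluricanonical form on the open leaf. The form $\Omega$ has no zeros on $X_0$, and it has a pole along each divisor of
$X_0$ outside of the leaf. Hence $f\in\O(X_0)$. For the same reason $\nu_i(f)\ge0$ for all $i$. Thus $f$ is constant.

(b) Up to a constant, $\g$ is the contraction of $\g^r$ with the $(r-1)$-th power of the symplectic form. Both tensors are logarithmic at the generic point of $P_i$.
So $\g$ is regular there and tangent to $P_i$, and $\nu_i(\{f,g\})\ge\nu_i(f)+\nu_i(g)$.\qed

Notice that $t\ge1$. It was observed in \cite{k2} that homogeneous coordinate rings of projective symplectic manifolds cannot be quantized. We see that
removing a divisor does not help.

\subsection{Examples and questions}

Polynomial brackets of degree $\le2$ on $\A^n$ have semi-formal quantizations \cite{k2}. In higher degree we get the following.

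\begin{cor} Let $\g$ be a polynomial Poisson structure on $\A^n$ of rank $2r>0$.

{\rm (a)} Suppose that $2r=n$, and that the Pfaffian of $\g$ has a factor of degree $>n$ which defines, together with the hyperplane at infinity, a
reduced divisor with normal crossings in $\P^n$. Then no formal quantization of $\g$ has minimal growth.

{\rm (b)} Suppose that $\g$ has degree $d\ge3$, and that its homogeneous part of degree $d$ has rank $2r$ at every point except the origin. Then no quantization of
constant rank has minimal growth. This applies in particular to the canonical one.
\end{cor}

{\it Proof:} In case (a) the open leaf is of logarithmic general type, contrary to Corollary \ref{affine}. In case (b), the forms $dx_i/x_1$ give a
logarithmic frame near those points of the hyperplane at infinity $H$ where $x_1$ is a dominant coordinate. In these frames $\g^r$ has a pole of order exactly
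$r(d-2)$ at every point of $H$. So $\Pi_X\ge r(d-2)H$ for any admissible model $X$ over $\P^n$, contrary to Theorem \ref{main}.\qed

For instance, (b) applies to the Jacobian bracket on $\A^3$ of a polynomial of degree $\ge4$ whose leading form defines a smooth plane curve. However one lifts the coordinates,
they generate an algebra with $\dim V_m/m^3$ unbounded. The bound on the degree is sharp: cubic potentials lead to the algebras studied in \cite{eg}.

\begin{quess} Does minimal growth imply that the polar divisor of $\g$ itself, and not only that of $\g^r$, is exceptional? Can one then find a normal projective
variety with field of functions $K$ on which $\g$ is regular? Is the assumption of constant rank needed in Theorem \ref{main}?
\end{quess}

The difficulty in the first question is that a determinant takes an average over all directions along the leaves. Hence a pole of $\g$ in one direction can be
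hidden by a zero in another.

\begin{thebibliography}{BFJ}

\bibitem[Ar]{ar} M.~Artin, {\it Some problems on three-dimensional graded domains}, in: Representation theory and algebraic geometry,
London Math. Soc. Lecture Note Ser. 238 (1997), 1--19.

\bibitem[BC]{bc} S.~Boucksom, H.~Chen, {\it Okounkov bodies of filtered linear series}, Compositio Math. 147 (2011), 1205--1229.

\bibitem[BFJ]{bfj} S.~Boucksom, C.~Favre, M.~Jonsson, {\it Differentiability of volumes of divisors and a problem of Teissier},
J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[EG]{eg} P.~Etingof, V.~Ginzburg, {\it Noncommutative del Pezzo surfaces and Calabi--Yau algebras}, J. Eur. Math. Soc. 12 (2010), 1371--1416.

\bibitem[GI]{gi} O.~Goldman, N.~Iwahori, {\it The space of $p$-adic norms}, Acta Math. 109 (1963), 137--177.

\bibitem[KK]{kk} K.~Kaveh, A.~Khovanskii, {\it Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory},
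Ann. of Math. 176 (2012), 925--978.

\bibitem[K1]{k1} M.~Kontsevich, {\it Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[K2]{k2} M.~Kontsevich, {\it Deformation quantization of algebraic varieties}, Lett. Math. Phys. 56 (2001), 271--294.

\bibitem[La]{la} R.~Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{lm} R.~Lazarsfeld, M.~Musta\c{t}\u{a}, {\it Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Ra]{ra} E.~Rains, {\it The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem[SK]{sk} M.~Sato, M.~Kashiwara, {\it The determinant of matrices of pseudo-differential operators}, Proc. Japan Acad. 51 (1975), 17--19.

\bibitem[SV]{sv} J.~T.~Stafford, M.~Van den Bergh, {\it Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. 38 (2001), 171--216.

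\end{thebibliography}

\end{document}
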